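\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,enumitem,tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\TFNP}{\mathsf{TFNP}}
\newcommand{\PLS}{\mathsf{PLS}}
\newcommand{\PLC}{\mathsf{PLC}}
\newcommand{\PPA}{\mathsf{PPA}}
\newcommand{\PPP}{\mathsf{PPP}}
\newcommand{\PWPP}{\mathsf{PWPP}}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\PPADS}{\mathsf{PPADS}}
\newcommand{\SoD}{\textup{\textsc{SoD}}}
\newcommand{\LC}{\textup{\textsc{Long-Choice}}}
\newcommand{\nul}{\mathsf{null}}
\newcommand{\pE}{\tilde{\mathbb{E}}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Sol}{\mathrm{Sol}}

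\begin{document}

\begin{center}
{\huge Separations from Long Choice in $\TFNP$}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
The class $\PLC$ (Polynomial Long Choice) captures iterated uses of the pigeonhole principle. It contains $\PPP$, as well as the search problems behind Ramsey's theorem and the sunflower lemma. We show that, relative to an oracle, it contains neither $\PLS$ nor $\PPA$, the only two classical $\TFNP$ classes for which the question was open.

We also show that black-box $\PLS$-hardness does not depend on the type of reduction. If a quantum algorithm can do local search given adaptive superposition access to a solver for a total search problem $B$, then local search has a deterministic many-one reduction to $B$. Hence, in the black-box model, local search stays hard for quantum algorithms equipped with a solver for $\PLC$, for $\PPP$, or for $\PPA$.

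\setcounter{tocdepth}{1}
\tableofcontents

\section{Separations from Long Choice}

We prove two theorems about black-box reductions between total search problems; see Figure~\ref{fig:classes}. The first says that iterated pigeonhole arguments can simulate neither local search nor the parity argument. The second says that every black-box separation of $\PLS$ from another class survives when the reduction may be adaptive, randomised, or quantum. Both grow out of the theorem of G\"o\"os, Hollender, Jain, Maystre, Pires, Robere, and Tao~\cite{GHJ} that low-degree Sherali--Adams needs exponentially large coefficients to prove that every dag has a sink.

\subsection{$\PLS$ and $\PPA$ vs.\ $\PLC$}

Pasarkar, Papadimitriou, and Yannakakis~\cite{PPY} introduced $\PLC$ to classify the search problems of extremal combinatorics. It consists of the problems that reduce to the following one.

\begin{description}
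\item[Long Choice.] Let $U=\{0,1\}^k$. The input is a list of predicates $P_i\colon U^{i+2}\to\{0,1\}$ for $i=0,\dots,k-2$. A solution is a sequence of distinct elements $a_0,\dots,a_k\in U$ such that, for each $i$, the value $P_i(a_0,\dots,a_i,a_j)$ is the same for all $j>i$.
\end{description}

To see that a solution exists, pick any \emph{pivot} $a_0$, colour the other elements by $P_0(a_0,\cdot)$, and recurse into the larger colour class. The class reached after $i$ steps has at least $2^{k-i}$ elements.

The class $\PLC$ contains $\PPP$~\cite{PPY}, and therefore $\PPADS$ and $\PPAD$. Among the five classical classes~\cite{JPY,Pap}, this leaves $\PLS$ and $\PPA$. A preprint of Ishizuka~\cite{Ish} announced that $\PLS\subseteq\PLC$ and asked about $\PPA$; it was later followed by a corrigendum. Our first result rules out both containments in the decision tree model, and so also relative to an oracle~\cite{BCEIP}.

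\begin{restatable}{theorem}{Separation}\label{thm:sep}
$\PLS^{dt}\not\subseteq\PLC^{dt}$ and $\PPA^{dt}\not\subseteq\PLC^{dt}$.
\end{restatable}

With $\PPP$ in place of $\PLC$, the separation for $\PPA$ is due to Beame et al.~\cite{BCEIP}, and the one for $\PLS$ to~\cite{GHJ} and Bonacina and Thapen~\cite{BT}. The closest later work is by Jain, Li, Robere, and Xun~\cite{JLRX}, who extended these results to classes defined by multi-collisions, and who showed that $\PLC^{dt}$ is strictly larger than $\PPP^{dt}$. The ``glueing'' arguments in these papers exploit that a hole holds only a few pigeons. A colour class in Long Choice can be exponentially large. Lower bounds for problems with abundant solutions~\cite{Li} do not apply either, since the counting above has no slack.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,yscale=0.9]
\tikzset{c/.style={draw=gray,rounded corners,inner sep=5pt}}
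\node[c] (PPAD) at (0,0) {$\PPAD$};
\node[c] (PPADS) at (0,1.2) {$\PPADS$};
\node[c] (PPP) at (0,2.4) {$\PPP$};
\node[c] (PLC) at (0,3.6) {$\PLC$};
\node[c] (PLS) at (-5,3.6) {$\PLS$};
\node[c] (PPA) at (5,3.6) {$\PPA$};
\draw[->,gray] (PPAD)--(PPADS);
\draw[->,gray] (PPADS)--(PPP);
\draw[->,gray] (PPP)--(PLC);
\draw[->,gray] (PPAD)--(PPA);
\draw[->,dashed,thick,orange] (PLS)--node[above,black]{\small Theorem~\ref{thm:sep}}
  node[below,black]{\small Corollary~\ref{cor:quantum}}(PLC);
\draw[->,dashed,thick,orange] (PPA)--node[above,black]{\small Theorem~\ref{thm:sep}}(PLC);
\end{tikzpicture}
\caption{Solid arrows are known containments. Dashed arrows are the black-box non-containments proved here. The left one holds even for adaptive quantum reductions.}
\label{fig:classes}
\end{figure}

\subsection{Deterministic vs.\ quantum reductions}

Black-box separations are usually proved for deterministic many-one reductions, but stronger reductions can matter. Neither $\PPP$ nor $\PWPP$ is closed under adaptive black-box reductions~\cite{FGPR,Hub}. The known reductions from factoring to $\PPA$ and $\PWPP$ are randomised~\cite{Jer}. Quantum algorithms can be exponentially faster than classical ones on search problems~\cite{YZ}.

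Our second result is that none of this helps when the problem to be solved is $\SoD$ (\textsc{Sink-of-Dag}), the complete problem for $\PLS$. A \emph{quantum reduction} to $B$ is a bounded-error quantum algorithm that may query, adaptively and in superposition, both its input and an arbitrary solver for $B$.

\begin{restatable}{theorem}{Robust}\label{thm:robust}
Let $B\in\TFNP^{dt}$. If $\SoD$ has an efficient quantum reduction to $B$, then it has an efficient deterministic many-one reduction to $B$.
\end{restatable}

Together with Theorem~\ref{thm:sep} and the separation $\PLS^{dt}\not\subseteq\PPA^{dt}$~\cite{BM}, this gives the following.

\begin{corollary}\label{cor:quantum}
$\SoD$ has no efficient quantum reduction to any problem in $\PLC^{dt}$ or in $\PPA^{dt}$.
\end{corollary}

Separations against randomised reductions are known for several pairs of classes~\cite{Li,JLRX,Kis}, and Fleming et al.~\cite{ROM} prove some for public-coin reductions in the random oracle model. To our knowledge, Corollary~\ref{cor:quantum} is new even for classical randomised reductions from $\PLS$ to $\PPP$.

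\subsection{Techniques}

As in~\cite{JLRX}, we build a solution with the help of a pseudo-expectation $\pE$, taking care that the solution reveals nothing useful. We run the majority argument on \emph{expected} class sizes. The only difficult step is the choice of a pivot. If $X$ is the size of the current class, we must commit to one element being in that class, and we can afford to lose only an exponentially small amount of $\pE[X]$.

For $\PPA$ this is easy (Section~\ref{sec:ppa}). There is a positive semidefinite $\pE$, and the familiar reweighting inequality $\pE[X^2]\geq\pE[X]^2$ (see, e.g.,~\cite{BKS}) supplies a pivot.

For $\PLS$ (Section~\ref{sec:pls}) we start from the dual of the coefficient lower bound of~\cite{GHJ}. This is a Sherali--Adams pseudo-distribution under which sinks are exponentially unlikely. It need not be positive semidefinite, and conditioning on a pivot could destroy $\pE[X]$. We use a property of local search instead: an \emph{overlay} of sinkless graphs is sinkless. We hide the pseudo-distribution sparsely in a wide grid and overlay independent copies. A pivot can then be planted in a few new copies. The damage this does to $\pE[X]$ is repaired by duplicating one old copy.

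For Theorem~\ref{thm:robust} (Section~\ref{sec:quantum}) we borrow the construction behind the lower bound of~\cite{GHJ}: a long chain of stages, each funnelling all its paths into a hidden entry point of the next. We show that a solver which cannot solve one stage in the worst case can answer any query by looking only one stage ahead. The passage from worst case to average case is a fixing lemma in the style of Pudl\'ak and Thapen~\cite{PT}. The hybrid argument of~\cite{BBBV} finishes the proof.

\subsection{Open problems}

\begin{enumerate}[label=(\arabic*)]
\item Our separation for $\PPA$ is proved for deterministic reductions only. Does it extend to quantum ones?
\item Does Theorem~\ref{thm:robust} hold for $\PPADS$? Our stages rely on merging paths.
\item Is $\PLS\not\subseteq\PLC$ relative to a \emph{random} oracle, in the sense of~\cite{ROM}?
\end{enumerate}

\section{Definitions}

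\subsection{Decision tree $\TFNP$}

A problem $B\in\TFNP^{dt}$ is a sequence of total relations between $N$-bit inputs and solutions, where each solution $o$ is checked by a decision tree of depth $\mathrm{poly}(\log N)$. We also use variables over alphabets of polynomial size, each read in one query. We identify a partial assignment $\rho$ with the indicator function of the inputs that extend it, and write $|\rho|$ for the size of its domain.

\subsection{Search problems}

\begin{description}
\item[$\PLS$: $\SoD_{h,W}$.] The nodes form the grid $[h]\times[W]$, and $(1,1)$ is the \emph{source}. Each node $v$ has a value $x_v\in[W]\cup\{\nul\}$. It is \emph{active} if $x_v\neq\nul$, and then it \emph{points to} the node in column $x_v$ of the next row (to nothing, if $v$ is in the last row). A solution is
\begin{enumerate}[label=(S\arabic*),leftmargin=3em,noitemsep]
\item the source, if it is inactive;
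\item an active node in the last row; or
\item an active node that points to an inactive node.
\end{enumerate}
\item[$\PLC$: $\LC$.] The input consists of the truth tables of $P_0,\dots,P_{k-2}$.
\end{description}

We write $\SoD_n=\SoD_{n,n}$. For $h\leq W$, adding inactive rows reduces $\SoD_{h,W}$ to $\SoD_W$. A partial assignment is \emph{witnessing} if it contains one of the patterns (S1)--(S3), each of which involves at most two nodes.

\subsection{Reductions and solvers}

\begin{definition}
A \emph{$B$-instance} over an input $x$ is a list $f=(f_1,\dots,f_N)$ of decision trees that compute an input $f(x)$ of $B$. Composing the checker of a solution $o$ with $f$ gives a tree $V_{f,o}$. Its accepting leaves, viewed as partial assignments to $x$, are the \emph{certificates} of $f$ with \emph{label} $o$. The \emph{complexity} of $f$ is the maximum of $\log N$ and the depths of all $f_i$ and $V_{f,o}$.

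A (deterministic many-one) \emph{reduction} to $B$ is an instance $f$ together with trees $g_o$, such that $g_o(x)$ is a solution for $x$ whenever $o$ is a solution for $f(x)$. Its complexity also bounds the depths of the $g_o$. It is \emph{efficient} if its complexity is polylogarithmic in the length of $x$.
\end{definition}

The classes $\PLS^{dt}$ and $\PLC^{dt}$ consist of the problems with an efficient reduction to $\SoD$ and to $\LC$, respectively.

\begin{definition}
A \emph{solver} for $x$ is any function $\Sol$ that maps each $B$-instance $f$ of complexity at most $d$ to a solution for $f(x)$. A \emph{quantum reduction of cost $d$} is a quantum algorithm that makes at most $d$ superposition queries to $x$ and $\Sol$, and that outputs a solution for $x$ with probability at least $2/3$, for every $x$ and every solver. It is \emph{efficient} if $d$ is polylogarithmic.
\end{definition}

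Adaptive randomised reductions, with public or private coins, are a special case.

\section{$\PPA$ vs.\ $\PLC$}\label{sec:ppa}

This section and the next establish Theorem~\ref{thm:sep}, which we recall.
\Separation*

We first describe a scheme common to both parts, and then apply it to $\PPA$.

\subsection{The halving scheme}\label{sec:halving}

Fix a reduction of complexity $d$ to $\LC$ on $U=\{0,1\}^k$, so that $k\leq d$. Add a dummy predicate $P_{k-1}\equiv0$. Given pivots $a_0,\dots,a_{i-1}$ and colours $c_0,\dots,c_{i-1}$, define
\[
S_i(x)=\big\{a\in U\setminus\{a_0,\dots,a_{i-1}\} : P_j(a_0,\dots,a_j,a)=c_j\text{ for all }j<i\big\},
\qquad X_i=|S_i|.
\]
Membership of $a$ in $S_i$ is decided by a tree $T_a$ of depth at most $d^2$, and $X_i=\sum_aT_a$.

We maintain a partial assignment $\pi$ and a linear functional $\pE$ with $\pE[1]=1$. Under $\pE$, the assignment $\pi$ is \emph{certain}: any tree with an accepting leaf contained in $\pi$ has expectation $1$. At the start of step $i$, the assignment $\pi$ forces $a_j\in S_j$ for all $j<i$, and
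\begin{equation}\label{eq:inv}
\pE[X_i]\ \geq\ 2^{k-i}-1+4^{-i}.
\end{equation}
This holds for $i=0$ because $X_0=2^k$. A \emph{pivot step} extends $\pi$ by an accepting leaf of some tree $T_{a_i}$, and replaces $\pE$ by a functional under which the new $\pi$ is certain and
\begin{equation}\label{eq:pivot}
\pE[X_i]\ \geq\ b_i:=2^{k-i}-1+\tfrac12\cdot4^{-i}.
\end{equation}

\begin{lemma}\label{lem:halving}
If a pivot step is available whenever \eqref{eq:inv} holds, for $i=0,\dots,k$, then the final $\pi$ forces $(a_0,\dots,a_k)$ to be a solution of $\LC$.
\end{lemma}
\begin{proof}
Consider the situation after pivot step $i<k$. The two choices of $c_i$ partition $S_i\setminus\{a_i\}$, and $\pE[T_{a_i}]=1$. So one choice gives $\pE[X_{i+1}]\geq(b_i-1)/2$, which is \eqref{eq:inv} for $i+1$. At the end, $\pi$ forces $a_j\in S_j$ for all $j\leq k$. Thus the $a_j$ are distinct, and $P_i(a_0,\dots,a_i,a_j)=c_i$ for all $j>i$.
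\end{proof}

\subsection{Lower bound for $\PPA$}

We use Grigoriev's lower bound for Tseitin contradictions on expanders.

\begin{fact}[\cite{Gri}]\label{fact:gri}
There is a $\delta>0$ such that for infinitely many $n$ the following exist: a system of $O(n)$ parity equations of constant arity in $n$ variables whose sum is $0=1$, and a linear functional $\pE_0$ on multilinear polynomials of degree at most $\delta n$. They satisfy $\pE_0[1]=1$, $\pE_0[p^2]\geq0$ for $\deg p\leq\delta n/2$, and $\pE_0[\rho]=0$ for every partial assignment $\rho$ of size at most $\delta n$ that violates an equation.
\end{fact}

Summing the equations gives a constant-degree Nullstellensatz refutation over $\mathbb F_2$, so finding a violated equation is in $\PPA^{dt}$~\cite{GKRS}. Suppose that this problem has an efficient reduction to $\LC$.

Run the halving scheme with $\pE[F]=\pE_0[\pi F]/\pE_0[\pi]$, keeping $\pE_0[\pi]>0$. All degrees below are polylogarithmic. Since $\pi=\pi^2$, the functional $\pE$ is nonnegative on squares. Let $t$ range over the accepting leaves of all the trees $T_a$. Then
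\[
\sum_t\pE[t\,X_i]\ =\ \pE[X_i^2]\ \geq\ \pE[X_i]^2\ =\ \sum_t\pE[t]\,\pE[X_i].
\]
Leaves with $\pE[t]=0$ contribute $0$ to the left side, by Cauchy--Schwarz. As $\pE[X_i]>0$, some leaf has $\pE[t]>0$ and $\pE[tX_i]/\pE[t]\geq\pE[X_i]$. Adding it to $\pi$ is a pivot step.

Lemma~\ref{lem:halving} now gives a solution $o$ forced by $\pi$. Run $g_o$ and then read the variables of the equation it names, always choosing answers that keep $\pE_0[\pi]>0$. Since the reduction is correct, the resulting $\pi$ violates that equation. This contradicts Fact~\ref{fact:gri}, so $\PPA^{dt}\not\subseteq\PLC^{dt}$.

\section{$\PLS$ vs.\ $\PLC$}\label{sec:pls}

Let $n$ be a large perfect square and let $W=n^2$. Suppose, for contradiction, that $\SoD_{n,W}$ has a reduction to $\LC$ of complexity $d=\mathrm{poly}(\log n)$. We use the parameters
\begin{gather*}
w=d^2+2+\lceil\log n\rceil,\qquad R=6w(w+2),\qquad M=1+R(w+1),\qquad J=10^4M^2w,\\
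L=JM,\qquad D=(R+2)L,\qquad \theta=2^{-10w}(W+2)^{-ML},\qquad \gamma=2/n.
\end{gather*}
All of $w,R,M,J,L,D$ and $\log(1/\theta)$ are polylogarithmic in $n$. In particular, we may assume
\begin{equation}\label{eq:gamma}
2^{-w}\ \leq\ \gamma\ \leq\ 1/(200M^2w).
\end{equation}

\subsection{A sparse pseudo-distribution}

A \emph{degree-$D$ pseudo-distribution} $\mu$ gives a weight $\mu(\rho)\geq0$ to each partial assignment of size at most $D$. The empty assignment has weight $1$, and $\mu(\rho)=\sum_\sigma\mu(\rho\cup\{v\mapsto\sigma\})$ whenever $|\rho|<D$ and $v\notin\dom\rho$. The leaves of any tree of depth at most $D$ then carry a true probability distribution, and linear combinations of such trees have well-defined expectations.

\begin{fact}[{\cite[Lemma 3]{GHJ}}]\label{fact:sa}
For square $n$, every Sherali--Adams refutation of $\SoD_n$ (with pointers encoded in binary) of degree $n^{o(1)}$ has a coefficient of magnitude $2^{\Omega(\sqrt n)}$.
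\end{fact}

\begin{lemma}\label{lem:dual}
There is a degree-$D$ pseudo-distribution $\mu$ on the inputs of $\SoD_n$ under which every witnessing assignment has weight at most $\beta=2^{-\Omega(\sqrt n)}$.
\end{lemma}
\begin{proof}
Let $F$ be the sum of the $O(n^3)$ patterns of types (S1)--(S3). Let $\beta$ be the minimum expectation of $F$ over all degree-$D$ pseudo-distributions, and suppose $\beta>0$. By linear programming duality, $F-\beta=\sum_\rho\alpha_\rho\rho$ with $\alpha_\rho\geq0$ and $|\rho|\leq D$. Averaging over a uniformly random input shows that $\alpha_\rho\leq n^{O(D)}$. So $F/\beta=1+\sum_\rho(\alpha_\rho/\beta)\rho$ is a Sherali--Adams refutation. In the binary encoding it has degree $O(D\log n)$ and coefficients at most $n^{O(D)}/\beta$. Now apply Fact~\ref{fact:sa}.
\end{proof}

We hide $\mu$ in the wide grid. For each row, choose an independent uniformly random injection $[n]\to[W]$, subject to fixing the source. Nodes in the image are \emph{marked}. They inherit their values from the small grid, with pointers translated through the injections (active nodes in the last row get the value $1$). Unmarked nodes get a new value $\ast$, which counts as inactive.

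For fixed injections, each wide variable depends on at most one small variable, so $\mu$ induces a degree-$D$ pseudo-distribution on the wide grid. Let $\nu$ be its average over the injections.

Relative to a partial assignment $\rho$, call a node \emph{settled} if it lies in $\dom\rho$. Call an unsettled node a \emph{frontier node} if it is the source or if $\rho$ points to it. All other nodes are \emph{free}.

\begin{lemma}\label{lem:nu}
Let $|\rho|<D$ and $\nu(\rho)>0$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item If $\rho$ is witnessing, then $\nu(\rho)\leq\beta<\theta^R$.
\item Conditioned on $\rho$, every node that $\rho$ points to is marked with probability $1$.
\item Conditioned on $\rho$, every free node is marked with probability at most $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
For fixed injections, the source is marked and pointers lead to marked nodes. This gives (b). It also shows that a wide pattern of positive weight implies a small pattern, which gives (a).

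For (c), a row has at least $W-2D-1\geq W/2$ free nodes. Permuting them preserves both $\nu$ and $\rho$, so they all have the same conditional probability of being marked. For any fixed injections, at most $n$ of them are marked.
\end{proof}

\subsection{Overlays}

A \emph{state} is a list $\St=(\rho_1,\dots,\rho_m)$ of partial assignments with $\nu(\rho_j)>0$. It describes $m$ independent \emph{copies} $x^1,\dots,x^m$, where $x^j$ follows $\nu$ conditioned on $\rho_j$. That is, a tuple of partial assignments, one per copy, gets the product of their conditional weights.

The \emph{overlay} of the copies is the input $x$ of $\SoD_{n,W}$ in which $x_v$ is the first active value among $x_v^1,\dots,x_v^m$, or $\nul$ if there is none. We write $\St[F]$ for the expectation of $F$ in the state $\St$.

A state \emph{fixes} a partial assignment $\pi$ of $x$ if every node of $\dom\pi$ is settled in every copy and the overlay of the settled values agrees with $\pi$. Such a $\pi$ is certain under $\St[\cdot]$.

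\begin{lemma}\label{lem:overlay}
If $\St$ fixes a witnessing assignment, then some $\rho_j$ is witnessing.
\end{lemma}
\begin{proof}
A node that is inactive in the overlay is inactive in every copy. This handles (S1). For (S2) and (S3), take the copy that supplies the value of the active node.
\end{proof}

A state has \emph{rank at most $r$} if $m\leq1+r(w+1)$ and each $\rho_j$ satisfies
\[
|\rho_j|\leq rL,\qquad \nu(\rho_j)\geq\theta^r,\qquad \rho_j\text{ has at most }1+rw\text{ frontier nodes}.
\]
We only use ranks up to $R$. So there are at most $M$ copies, each with at most $M$ frontier nodes, and all expectations below stay within degree $D$.

A decision tree that queries the copies is \emph{short} if, in each copy, it makes at most $L$ queries and raises the number of frontier nodes by at most $w$. Reading a node creates at most one frontier node, so any tree that reads at most $w$ nodes per copy is short. A leaf is \emph{light} if its probability is below $\theta$. By the choice of $\theta$:
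\begin{equation}\label{eq:light}
\text{the light leaves of a short tree have total probability at most }2^{-10w}.
\end{equation}
Conditioning on a non-light leaf of a short tree raises the rank by at most $1$, and the new state still fixes whatever the old one fixed.

The following lemma replaces the inequality $\pE[X^2]\geq\pE[X]^2$.

\begin{lemma}[Pivot lemma]\label{lem:pivot}
Let $X=\sum_aT_a$ be a sum of at most $2^w$ boolean decision trees of depth at most $w$ on the overlay, and let $b\geq0$. Suppose that a state of rank at most $r_0\leq R-6w$ fixes $\pi$ and gives $X$ expectation at least $b+2^{-4w}$. Then some state of rank at most $r_0+6w$ fixes both $\pi$ and an accepting leaf of some $T_a$, and gives $X$ expectation at least $b$.
\end{lemma}

Let us derive the separation from the lemma. Run the halving scheme with $\pE=\St[\cdot]$, starting from the rank-$0$ state that has one unconditioned copy. The gap between \eqref{eq:inv} and \eqref{eq:pivot} is at least $2^{-2k-1}\geq2^{-4w}$. So Lemma~\ref{lem:pivot} with $b=b_i$ provides all $k+1$ pivot steps. By Lemma~\ref{lem:halving}, we reach a state of rank at most $6w(k+1)<R$ that fixes an assignment forcing some solution $o$.

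Now run $g_o$ and read the at most two nodes needed to check its output, reading each node in all copies. Condition on a non-light leaf. Since the reduction is correct, the new state fixes a witnessing assignment. By Lemma~\ref{lem:overlay}, some $\rho_j$ is witnessing. But $\nu(\rho_j)\geq\theta^R$, contradicting Lemma~\ref{lem:nu}(a). This completes the proof of Theorem~\ref{thm:sep}, given the pivot lemma.

\subsection{Proof of the pivot lemma}

A \emph{run} of $T_a$ evaluates $T_a$ by reading each requested node in all copies. It is described by $a$ and a tuple $t=(t_1,\dots,t_m)$ of partial assignments with a common domain $\dom t$ of size at most $w$. Thus $\St[X]$ is the sum of the probabilities of the accepting runs.

\paragraph{An extremal state.}
Consider all pairs $(\St,r)$ such that $r_0\leq r\leq R$ and $\St$ is a state of rank at most $r$ that fixes $\pi$. Choose one that maximises $2^{-r}(\St[X]-b)$. Put
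\[
e=\St[X]-b,\qquad A=\St[X]=b+e.
\]
Comparison with the given state shows that $e\geq2^{r-r_0}2^{-4w}$. As $e\leq2^w$, we get $r\leq r_0+5w$ and $e\geq2^{-4w}$. It therefore suffices to find a suitable state of rank at most $r+2$.

By maximality, for $i\in\{1,2\}$, any state of rank at most $r+i$ that fixes $\pi$ gives $X$ expectation at most $b+2^ie$. By \eqref{eq:gamma} and \eqref{eq:light}, the light leaves of a short tree contribute at most $2^{-9w}\leq\gamma e$ to the expectation of $X$. So if we run a short tree in a state of rank at most $r+i-1$ that fixes $\pi$, then every set $\mathcal A$ of leaves satisfies
\begin{equation}\label{eq:max}
\mathbb E\big[(X-b)\mathbf 1_{\mathcal A}\big]\ \leq\ 2^ie\Pr[\mathcal A]+\gamma e.
\end{equation}

\paragraph{Moving the frontier.}
For a state $\St'$, let $Y(\St')$ be the total probability of the accepting runs that read a node which is a frontier node in some copy.

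\begin{claim}\label{clm:frontier}
Some state $\St'$ of rank at most $r+1$ fixes $\pi$ and has $\St'[X]\geq b+e/2$ and $Y(\St')\leq A/(100M)$.
\end{claim}
\begin{proof}
In one \emph{round}, query every copy at all of its current frontier nodes. A round does not increase the number of frontier nodes of any copy, so up to $J$ rounds form a short tree. Let $\St_s$ be the random state obtained from $\St$ after $s$ rounds.

A given node is a frontier node of a given copy for at most one value of $s$. A run reads at most $Mw$ pairs of a node and a copy. Considering the joint distribution of the rounds and a run of $T_a$, and summing over $a$, we get
\[
\sum_{s<J}\mathbb E[Y(\St_s)]\ \leq\ MwA.
\]
Fix $s$ with $\mathbb E[Y(\St_s)]\leq MwA/J=A/(10^4M)$. Then $Y(\St_s)>A/(100M)$ has probability at most $1/100$.

Now split $e=\mathbb E[\St_s[X]-b]$ over the leaves. Light leaves contribute at most $\gamma e$. Non-light leaves with $Y>A/(100M)$ contribute at most $2e/100$. Other leaves with $\St_s[X]-b<e/2$ contribute at most $e/2$. These bounds sum to less than $e$, so a leaf of none of these kinds exists.
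\end{proof}

From now on, probabilities and the words ``settled'', ``frontier'' and ``free'' refer to $\St'=(\rho_1,\dots,\rho_m)$. Note that $A/2\leq\St'[X]\leq2A$.

The \emph{background} of copy $j$ assigns $\rho_j(v)$ to each settled node $v$ and $\ast$ to each free node. Let $\mathcal T$ be the set of accepting runs of positive probability that read no frontier node of any copy. Its total probability $P$ satisfies
\begin{equation}\label{eq:P}
P\ \geq\ \St'[X]-A/(100M),\qquad A/3\ \leq\ P\ \leq\ 2A.
\end{equation}

\paragraph{Case 1: some $t\in\mathcal T$ agrees with the background in every copy.}
Say $t$ is a run of $T_a$. By Lemma~\ref{lem:nu}(c), it has probability at least $1-Mw\gamma$. By \eqref{eq:max}, the other runs of $T_a$ contribute at most $4eMw\gamma+\gamma e<e/2$ to $\St'[X-b]$. Since $\St'[X-b]\geq e/2$, conditioning on $t$ leaves $X$ with expectation at least $b$. The resulting state has rank at most $r+2$ and fixes an accepting leaf of $T_a$, as required.

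\paragraph{Case 2: every $t\in\mathcal T$ differs from the background in some copy.}
By averaging, fix a copy $i$ such that the runs in $\mathcal T$ that differ from the background in copy $i$ have total probability at least $P/M$. We will duplicate this copy. First we choose the pivot.

Say that a run $t$ \emph{uses} the pair $(j,v)$ if $v$ is free in copy $j$, and $t_j$ either gives $v$ a value other than $\ast$ or points to $v$. Two runs \emph{clash} if one of them uses a pair $(j,v)$ and the other reads $v$.

\begin{claim}\label{clm:clash}
Some $t^*\in\mathcal T$ has probability at least $\theta$ and clashes with runs of $\mathcal T$ of total probability at most $20Mw\gamma A$.
\end{claim}
\begin{proof}
Let $v$ be free in copy $j$, and let $\mathcal A$ be the event that $v$ is marked in copy $j$. A run that uses $(j,v)$ implies $\mathcal A$, by Lemma~\ref{lem:nu}(b). Also $\Pr[\mathcal A]\leq\gamma$, by Lemma~\ref{lem:nu}(c). So by \eqref{eq:max}, the runs of $\mathcal T$ that use $(j,v)$ have total probability at most
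\[
\mathbb E[X\mathbf 1_{\mathcal A}]\ \leq\ (b+4e)\gamma+\gamma e\ \leq\ 5\gamma A.
\]
Hence the sum of $\Pr[t]\Pr[t']$ over ordered clashing pairs in $\mathcal T$ is at most $2\cdot P\cdot Mw\cdot5\gamma A$. By \eqref{eq:light}, the runs of probability below $\theta$ have total probability at most $2^{-9w}\leq P/2$. Average over the remaining runs.
\end{proof}

\paragraph{Case 2: planting the pivot.}
For each node that is active in the overlay of $t^*$, take the first copy in which $t^*$ makes it active. Let $I$ be the set of these copies, so that $|I|\leq w$. Let $\rho_j^0$ be $\rho_j$ extended by the background on $\dom t^*$. Build a state $\St^*$ by replacing each copy $j$ with a \emph{group} of consecutive copies:
\begin{itemize}[noitemsep]
\item a \emph{main} copy, conditioned on $\rho_j^0$;
\item if $j=i$, a \emph{twin}, also conditioned on $\rho_j^0$;
\item if $j\in I$, a \emph{planted} copy, conditioned on $\rho_j\cup t^*_j$.
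\end{itemize}
We added at most $w+1$ copies, and each copy gained at most $w$ settled nodes and at most $w$ frontier nodes. Moreover, $\nu(\rho_j^0\mid\rho_j)\geq1-w\gamma\geq\theta$ and $\nu(t_j^*\mid\rho_j)\geq\Pr[t^*]\geq\theta$. So $\St^*$ has rank at most $r+2$.

Every copy in group $j$ extends $\rho_j$, so $\St^*$ fixes $\pi$. It also fixes the overlay of $t^*$. Indeed, at a node $v\in\dom t^*$, each copy in group $j$ has the value $t^*_j(v)$ or $\ast$. If $v$ is active in the overlay of $t^*$, then the first group with $t^*_j(v)$ active has a planted copy, which supplies that value. Thus $\St^*$ fixes an accepting leaf, and it remains to bound $\St^*[X]$.

Let $t\in\mathcal T$ be a run of $T_a$ that does not clash with $t^*$. Let $E_t$ be the event in $\St^*$ that, on $\dom t$, the main copy of each group $j$ takes the values $t_j$, while all other copies take the background values of their group. If $t_i$ differs from the background, let $E'_t$ be the same event with the roles of the main copy and the twin in group $i$ exchanged.

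In either event, the overlay on $\dom t$ equals the overlay of $t$. So these events are accepting runs of $T_a$ in $\St^*$. They are distinct for distinct $t$, because $t$ can be read off from the event. Also, no event $E'_t$ equals an event $E_{t'}$, because only in the former does the twin differ from the background.

\begin{claim}\label{clm:survive}
Each of $E_t$ and $E'_t$ has probability at least $(1-Mw\gamma)\Pr[t]$.
\end{claim}
\begin{proof}
The copies are independent, so we bound one factor per copy.

Consider a copy that must take the values $t_j$. Let $v\in\dom t^*$ be free for $\rho_j$. Since $t$ does not use $(j,v)$, either $t_j(v)=\ast$ or $v$ is free for $\rho_j\cup t_j$. By Lemma~\ref{lem:nu}(c),
\[
\nu(t_j\mid\rho_j^0)\ \geq\ \nu(t_j\cup\rho_j^0\mid\rho_j)\ \geq\ (1-w\gamma)\,\nu(t_j\mid\rho_j).
\]

Consider next a copy in group $j$ that must take the background values. Let $v\in\dom t$ be free for $\rho_j$. Since $t^*$ does not use $(j,v)$, in this copy $v$ is either settled to $\ast$ or still free. So the factor is at least $1-w\gamma$.

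There are at most $M$ copies, and $\prod_j\nu(t_j\mid\rho_j)=\Pr[t]$.
\end{proof}

Sum over all runs of $\mathcal T$ that do not clash with $t^*$. By the choice of $i$, Claims~\ref{clm:clash} and~\ref{clm:survive}, and \eqref{eq:P},
\begin{align*}
\St^*[X]\ &\geq\ (1-Mw\gamma)\,\big(P+P/M-40Mw\gamma A\big)\\
&\geq\ P+P/M-44Mw\gamma A\\
&\geq\ \St'[X]+\frac AM\Big(\frac13-\frac1{100}-\frac{44}{200}\Big)\ \geq\ b,
\end{align*}
where the last line uses \eqref{eq:gamma}. This proves Lemma~\ref{lem:pivot}.\qed

\section{Deterministic vs.\ Quantum Reductions}\label{sec:quantum}

We turn to Theorem~\ref{thm:robust}, which we also recall.
\Robust*

A quantum reduction for $\SoD_{n^8}$ gives one of the same cost for $\SoD_{n^5,n^8}$, by padding. So the theorem follows from the next lemma.

\begin{lemma}\label{lem:quantum}
Let $n$ be large and let $1\leq d\leq n^{1/4}$. If $\SoD_n$ has no reduction to $B$ of complexity $d$, then $\SoD_{n^5,n^8}$ has no quantum reduction to $B$ of cost $d$.
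\end{lemma}

We define a random input and a solver for it. We then show that the solver rarely looks more than one stage ahead, and conclude with a hybrid argument.

\subsection{The hard distribution}

Let $W=n^8$. Divide the $n^5$ rows into $n$ \emph{stages}, each stage into $n$ \emph{levels}, and each level into $n^3$ rows. The last row of a level is its \emph{junction row}, and the others are \emph{shift rows}.

Each row contains $n^2$ \emph{slots} $(u,\ell)\in[n]\times[n]$, placed in the $W$ columns by an independent uniformly random injection. The slot $(1,1)$ in the first row of a stage is the \emph{entry} of that stage. The entry of the first stage is always placed at the source.

In the input $x$, the active nodes are exactly the slots. A slot $(u,\ell)$ in row $r$ points to the following slot of the next row:
\begin{itemize}[noitemsep]
\item $(u,\ell+s_{r,u}\bmod n)$, if $r$ is a shift row, where the \emph{shifts} $s_{r,u}$ are independent and uniform;
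\item $(\ell,1)$, if $r$ is the junction row of one of the levels $1,\dots,n-1$;
\item the entry of the next stage, if $r$ is the junction row of level $n$.
\end{itemize}
Slots in the last row of the grid get the value $1$. They are the only solutions of $x$.

Write $x^{\leq k}$ for the restriction of $x$ to the first $k$ stages. It reveals the position of the entry of stage $k+1$, and nothing else about the later stages.

\paragraph{The solver.}
The \emph{height} of a certificate is the last stage in which it reads an active node, or $0$ if it reads none. For each instance $f$, order its certificates by height, breaking ties in a fixed way. Let $\Sol_x(f)$ be the label of the first certificate that is true on $x$. One exists because $B$ is total, so $\Sol_x$ is a solver.

\subsection{One stage per query}

\begin{lemma}\label{lem:stage}
Fix $1\leq k<n$, a value of $x^{\leq k-1}$, and an instance $f$ of complexity at most $d$. There is a function of $x^{\leq k}$ that equals $\Sol_x(f)$ with probability at least $1-5d/n$.
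\end{lemma}

Call a certificate of $f$ a \emph{candidate} if it is non-witnessing, has height at most $k$, agrees with $x^{\leq k-1}$, and does not read the entry of stage $k$ as $\nul$. The set of candidates is now fixed. Every certificate of height at most $k$ that is true on $x$ is a candidate.

View $x$ as a directed graph $G$ on the grid, and view the active part of a candidate $t$ as a set of edges $t^+$. Let $t(x)$ be the first candidate with $t^+\subseteq G$, if there is one. It depends only on $x^{\leq k}$.

Suppose that $t(x)$ exists and reads no slot as $\nul$. Then it is true on $x$. No earlier certificate is true on $x$, since that would be an earlier candidate with its edges in $G$. So the label of $t(x)$ is $\Sol_x(f)$, and Lemma~\ref{lem:stage} follows from the next two claims.

\begin{claim}\label{clm:exists}
The candidate $t(x)$ exists with probability at least $1-3d/n$.
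\end{claim}
\begin{proof}
Fix the positions of all slots. Let $\omega$ be a random restriction of the shifts of stage $k$, in which each shift is left \emph{open} with probability $p=n^{-2}$ and is otherwise set uniformly. Filling in the open shifts uniformly gives the correct distribution. Call a candidate \emph{compatible} with $\omega$ if $t^+\subseteq G$ for some way of filling them in.

\emph{A compatible candidate exists.}
Except with probability $n^2(1-p)^{n^3-1}\leq1/n$, for every level $i$ and every $u\in[n]$, some shift $s_{r,u}$ of level $i$ is open. Assume this holds. We map each input $z$ of $\SoD_n$ to an input $x(z)$ of the large problem.

Stages before $k$ are as in $x^{\leq k-1}$, and stages after $k$ are inactive. In stage $k$, suppose $z_{(i,u)}=j\neq\nul$. Fill in the open shifts $s_{r,u}$ of level $i$, by a fixed rule depending only on $j$, so that the path from slot $(u,1)$ in the first row of the level reaches slot $(u,j)$ in its junction row. Make the nodes of this path active, with their pointers. All nodes of stage $k$ on no such path are inactive.

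Each node of $x(z)$ depends on at most one variable of $z$. So $z\mapsto f(x(z))$ is a $B$-instance of complexity at most $d$.

Let $t$ be a certificate of $f$ that is true on some $x(z)$. It has height at most $k$ and agrees with $x^{\leq k-1}$, and its edges are present for some filling of $\omega$. If $t$ is not a compatible candidate, then it reads the entry of stage $k$ as $\nul$, or it is witnessing. By the construction of $x(z)$, it then exhibits one of the following:
\begin{itemize}[noitemsep]
\item the entry of stage $k$ is inactive, so $z_{(1,1)}=\nul$;
\item a junction pointer of a level $i<n$ of stage $k$ leads to an inactive node, so $z_{(i,u)}=j$ and $z_{(i+1,j)}=\nul$ for some $u,j$;
\item a slot in the junction row of level $n$ of stage $k$ is active, so $z_{(n,u)}\neq\nul$ for some $u$.
\end{itemize}
Each case names a solution for $z$. So if no compatible candidate existed, we could solve $z$ from any solution $o$ of $f(x(z))$ by running $V_{f,o}$ on $x(z)$. That would be a reduction from $\SoD_n$ to $B$ of complexity $d$, contrary to the hypothesis of Lemma~\ref{lem:quantum}.

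\emph{The first compatible candidate rarely needs an open shift.}
Call $\omega$ \emph{bad} if its first compatible candidate $t$ has an edge governed by an open shift. Take the first such shift, and let $\omega'$ be $\omega$ with this shift set to the value that $t$ requires.

Then $t$ is compatible with $\omega'$, and every candidate compatible with $\omega'$ is compatible with $\omega$. So $t$ is also the first compatible candidate of $\omega'$. Given $\omega'$, we can thus recover $\omega$ by naming one of the at most $d$ edges of $t$. Since $\Pr[\omega]=\Pr[\omega']\cdot pn/(1-p)$, bad restrictions have probability at most $dpn/(1-p)\leq2d/n$.

If a compatible candidate exists and $\omega$ is not bad, then the first one has $t^+\subseteq G$ for every filling. This proves the claim.
\end{proof}

\begin{claim}\label{clm:null}
The probability that $t(x)$ exists and reads some slot as $\nul$ is at most $2d/n$.
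\end{claim}
\begin{proof}
By the definition of a candidate, such a slot $\alpha$ lies in a stage $k'\geq k$ and is not the entry of stage $k$. Fix $\alpha$, and let $G-\alpha$ be $G$ without the edges incident to $\alpha$.

If $t(x)$ reads $\alpha$ as $\nul$, then none of its edges leaves $\alpha$. None enters $\alpha$ either, because $t(x)$ is non-witnessing. Hence $t(x)$ is the first candidate whose edges lie in $G-\alpha$.

This last candidate is determined by the shifts and the positions of the other slots. Given those, the position of $\alpha$ is uniform over at least $W-n^2$ columns. So it is read with probability at most $d/(W-n^2)$. A union bound over the $n^7$ slots finishes the proof.
\end{proof}

\subsection{The hybrid argument}

Let $O$ be the oracle that answers a node $v$ with $x_v$ and an instance $f$ with $\Sol_x(f)$. For $1\leq k<n$, define an oracle $O_k$ that depends only on $x^{\leq k}$. It answers an instance using the function from Lemma~\ref{lem:stage}. It answers a node with $x_v$ if $v$ lies in the first $k$ stages, and with $\nul$ otherwise.

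Conditioned on $x^{\leq k-1}$, a fixed node beyond stage $k$ is a slot with probability $n^2/W$. So for every fixed query $q$ of either type,
\begin{equation}\label{eq:close}
\Pr\big[O_k(q)\neq O(q)\ \big|\ x^{\leq k-1}\big]\ \leq\ 5d/n.
\end{equation}

Consider a quantum algorithm that makes $d$ queries. Let $\phi$ be its final state with the oracle $O$. Let $\psi_k$ be its state just before query $k+1$ (the final state, if $k=d$) when, for each $j$, query $j$ is answered by $O_j$. As in~\cite{BBBV},
\[
\|\phi-\psi_d\|\ \leq\ \sum_{k=1}^d\|(O-O_k)\psi_{k-1}\|.
\]
The square of the $k$-th term is at most four times the squared amplitude that $\psi_{k-1}$ puts on queries where $O$ and $O_k$ differ. The state $\psi_{k-1}$ depends only on $x^{\leq k-1}$. So \eqref{eq:close} and Jensen's inequality give
\[
\mathbb E\,\|\phi-\psi_d\|\ \leq\ 2d\sqrt{5d/n}\ =\ O(n^{-1/8}).
\]

Finally, $\psi_d$ depends only on $x^{\leq d}$, which is independent of the positions of the slots in the last row. Measuring $\psi_d$ therefore yields a solution with probability at most $n^2/W$. Hence the algorithm succeeds with probability $O(n^{-1/8})$ on average over $x$, when it is given the solver $\Sol_x$. It is not a quantum reduction, which proves Lemma~\ref{lem:quantum} and Theorem~\ref{thm:robust}.\qed

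\begin{thebibliography}{BBBV97}
\small

\bibitem[BBBV97]{BBBV}
Charles Bennett, Ethan Bernstein, Gilles Brassard, and Umesh Vazirani.
Strengths and weaknesses of quantum computing.
\emph{SIAM Journal on Computing}, 26(5):1510--1523, 1997.

\bibitem[BCE$^+$98]{BCEIP}
Paul Beame, Stephen Cook, Jeff Edmonds, Russell Impagliazzo, and Toniann Pitassi.
The relative complexity of NP search problems.
\emph{Journal of Computer and System Sciences}, 57(1):3--19, 1998.

\bibitem[BKS17]{BKS}
Boaz Barak, Pravesh Kothari, and David Steurer.
Quantum entanglement, sum of squares, and the log rank conjecture.
In \emph{STOC}, 2017.

\bibitem[BM04]{BM}
Joshua Buresh-Oppenheim and Tsuyoshi Morioka.
Relativized NP search problems and propositional proof systems.
In \emph{CCC}, pages 54--67, 2004.

\bibitem[BT22]{BT}
Ilario Bonacina and Neil Thapen.
A separation of PLS from PPP.
ECCC TR22-089, 2022.

\bibitem[FGG$^+$26]{ROM}
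Noah Fleming, Mika G\"o\"os, Ziyi Guan, Oliver Korten, Daniel Mitropolsky, Toniann Pitassi, Artur Riazanov, Dmitry Sokolov, Tianqi Yang, and Weiqiang Yuan.
TFNP in the random oracle model.
arXiv:2611.05308, 2026.

\bibitem[FGPR24]{FGPR}
Noah Fleming, Stefan Grosser, Toniann Pitassi, and Robert Robere.
Black-box PPP is not Turing-closed.
In \emph{STOC}, 2024.

\bibitem[GHJ$^+$24]{GHJ}
Mika G\"o\"os, Alexandros Hollender, Siddhartha Jain, Gilbert Maystre, William Pires, Robert Robere, and Ran Tao.
Separations in proof complexity and TFNP.
\emph{Journal of the ACM}, 71(4), 2024. Numbering follows the arXiv version, first posted in May 2022.

\bibitem[GKRS19]{GKRS}
Mika G\"o\"os, Pritish Kamath, Robert Robere, and Dmitry Sokolov.
Adventures in monotone complexity and TFNP.
In \emph{ITCS}, 2019.

\bibitem[Gri01]{Gri}
Dima Grigoriev.
Linear lower bound on degrees of Positivstellensatz calculus proofs for the parity.
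\emph{Theoretical Computer Science}, 259(1--2):613--622, 2001.

\bibitem[Hub26]{Hub}
Pavel Hub\'a\v{c}ek.
Black-box PWPP is not Turing-closed.
arXiv:2602.23809, 2026.

\bibitem[Ish23]{Ish}
Takashi Ishizuka.
PLS is contained in PLC (and its corrigendum).
arXiv:2312.04051, 2023.

\bibitem[Je\v{r}16]{Jer}
Emil Je\v{r}\'abek.
Integer factoring and modular square roots.
\emph{Journal of Computer and System Sciences}, 82(2):380--394, 2016.

\bibitem[JLRX24]{JLRX}
Siddhartha Jain, Jiawei Li, Robert Robere, and Zhiyang Xun.
On pigeonhole principles and Ramsey in TFNP.
In \emph{FOCS}, 2024. arXiv:2401.12604.

\bibitem[JPY88]{JPY}
David Johnson, Christos Papadimitriou, and Mihalis Yannakakis.
How easy is local search?
\emph{Journal of Computer and System Sciences}, 37(1):79--100, 1988.

\bibitem[Kis26]{Kis}
Fedor Kiselev.
Randomized separations in black-box TFNP.
arXiv:2606.04697, 2026.

\bibitem[Li24]{Li}
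Jiawei Li.
Total NP search problems with abundant solutions.
In \emph{ITCS}, 2024.

\bibitem[Pap94]{Pap}
Christos Papadimitriou.
On the complexity of the parity argument and other inefficient proofs of existence.
\emph{Journal of Computer and System Sciences}, 48(3):498--532, 1994.

\bibitem[PPY23]{PPY}
Amol Pasarkar, Christos Papadimitriou, and Mihalis Yannakakis.
Extremal combinatorics, iterated pigeonhole arguments and generalizations of PPP.
In \emph{ITCS}, 2023.

\bibitem[PT19]{PT}
Pavel Pudl\'ak and Neil Thapen.
Random resolution refutations.
\emph{Computational Complexity}, 28(2):185--239, 2019.

\bibitem[YZ24]{YZ}
Takashi Yamakawa and Mark Zhandry.
Verifiable quantum advantage without structure.
\emph{Journal of the ACM}, 71(3), 2024.

\end{thebibliography}

\end{document}
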